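\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lc}{\mathbf{L}^{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\title{A short proof of the error bound for quantized optimal stopping of piecewise deterministic Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the error bound of de Saporta, Dufour and Gonzalez for the quantization scheme that approximates the optimal stopping value of a piecewise deterministic Markov process. One coupling inequality for the first jump supplies the Lipschitz estimates, and the exact and quantized recursions are then compared directly. The assumptions are unchanged, one term of the bound disappears and one constant decreases. An example shows that the published time-discretization term can be too small, by a factor of up to $2$, when the time step does not divide the exit time. We obtain that term in its sharp form.
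\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of de Saporta, Dufour and Gonzalez \cite[Theorem 5.1]{SDG}, which bounds the error of a numerical method for the optimal stopping of a piecewise deterministic Markov process (PDMP).

A PDMP, in the sense of Davis \cite{Davis}, moves along a flow and jumps either at a state-dependent rate or on reaching the boundary of its domain. Its path is determined by the post-jump locations $Z_n$ and the inter-jump times $S_n$. Gugerli \cite{Gugerli} showed that optimal stopping up to the $N$th jump is solved by a backward recursion, each step of which maximizes over a deterministic waiting time. Costa and Davis \cite{CD} gave a convergent discretization, without a rate. In \cite{SDG}, following the quantization method of Bally and Pag\`es \cite{BP}, the pair $(Z_n,S_n)$ is projected on a finite set, the waiting time is restricted to a finite grid, and an explicit error bound is derived.

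The proof in \cite{SDG} introduces a semi-discrete operator and splits the error into four terms. It uses eight lemmas for these terms, and six more lemmas and a proposition for the regularity of the operators and value functions. Later work follows the same plan. The semi-discrete operator reappears for impulse control in \cite{SD}, the four terms for partial observation in \cite{BSD13}, and regularity bounds of the same form for expectations in \cite{BSD12}. We know of no shorter proof in the literature. Two observations remove most of this work.

First, all the operators involved are values of one function $R$: the mean reward for following a trajectory from time $u$ to time $s$, when a number $c$ is paid if no jump intervenes. The first jump can be read from a planar Poisson process, as its leftmost point under the graph of the jump rate. Changing $u$, $s$ or the trajectory changes this region by a small area. This gives one inequality, Lemma~\ref{lem:coupling}, which takes the place of Lemmas A.1--A.6 of \cite{SDG}. The regularity of the value functions follows by substitution, without the exponential factors of \cite[Proposition A.7]{SDG}.

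Second, since $c$ is a free variable, it can be held fixed on a quantization cell while the waiting time is truncated at the true exit time. The exact and quantized payoffs then differ only through the error at the next step, except on one event of small probability. No intermediate operator is needed, and there is no separate term for a grid time that overshoots the true exit time.

The tools are classical. The Poisson construction is the thinning of Lewis and Shedler \cite{LS}, used as a coupling by Br\'emaud and Massouli\'e \cite{BM}; related couplings of PDMPs appear in \cite{BBD,DGM}. Propagating the error by the $L^p$ contraction of conditional expectation comes from \cite{BP,SDG}. The small event is estimated by the threshold argument of \cite[Lemma 5.5]{SDG}; see \cite{Avi} for general bounds of that kind.

One constant in the published statement needs a correction. The proof of \cite[Lemma 5.3]{SDG} takes every gap of the time grid to be at most the step $\Delta$, but the last gap can be almost $2\Delta$. We state the bound with the actual mesh. It implies the published inequality whenever the mesh is $\Delta$, and in all cases it implies that inequality with the coefficient of $\Delta$ doubled. We show that the factor $2$ cannot be lowered. The $\epsilon$-optimal stopping times of \cite[Section 6]{SDG} are not discussed here.

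Sections~\ref{sec:def}, \ref{sec:stop} and \ref{sec:approx} describe the process, the stopping problem and the scheme. The error bound is stated and proved in Section~\ref{sec:error}, and Section~\ref{sec:example} contains the example. The coupling inequality and the regularity of the value functions are proved in the Appendix. No result of \cite{SDG} is used.

\section{Definitions and assumptions}\label{sec:def}

The setting is that of \cite{SDG}. We write $\wedge$ for minimum and $\vee$ for maximum. For a function $f$ defined on the state space $E$, put $C_f=\sup_E|f|$ and let $[f]$ be its Lipschitz constant on $E$.

\subsection{Definition of a PDMP}

The data are an open set $E\subset\RR^d$, a continuous flow $\phi:\RR^d\times\RR\to\RR^d$, a measurable jump rate $\lambda:\overline E\to\RR_+$, and a Markov kernel $Q$ on $\overline E$ with $Q(x,E\setminus\{x\})=1$ for all $x$. We write $Qw(x)=\int w(y)\,Q(x,dy)$ and, for $x\in E$,
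\[
t^*(x)=\inf\{t>0:\phi(x,t)\in\partial E\},\qquad
\Lambda(x,t)=\int_0^t\lambda(\phi(x,r))\,dr .
\]
The exit time $t^*$ will be bounded, and $x^*=\phi(x,t^*(x))\in\partial E$ denotes the exit point.

Under $\PP_x$, the chain $\Theta_n=(Z_n,S_n)$ starts at $(x,0)$,
\begin{equation}\label{eq:law}
\PP_x(S_1>t)=e^{-\Lambda(x,t)}\quad\text{for }0\le t<t^*(x),\qquad S_1\le t^*(x),
\end{equation}
and $Z_1$ has law $Q(\phi(x,S_1),\cdot)$ given $S_1$. Given $\Theta_0,\dots,\Theta_n$, the pair $\Theta_{n+1}$ is distributed as $\Theta_1$ under $\PP_{Z_n}$. With $T_n=S_0+\dots+S_n$, the PDMP is $X(t)=\phi(Z_n,t-T_n)$ for $T_n\le t<T_{n+1}$. As usual, the mean number of jumps in a bounded time interval is assumed finite.

Let $\Lc$ be the set of bounded measurable $w:\overline E\to\RR$ for which there are finite constants such that, for all $x,y\in E$,
\begin{align*}
|w(\phi(x,u))-w(\phi(y,u))|&\le[w]_1|x-y|, && 0\le u\le t^*(x)\wedge t^*(y),\\
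|w(\phi(x,u))-w(\phi(x,u'))|&\le[w]_2|u-u'|, && 0\le u,u'\le t^*(x),\\
|w(x^*)-w(y^*)|&\le[w]_*|x-y|.
\end{align*}
We take the least such constants. The first two conditions give $[w]\le[w]_1$ and $|w(x^*)|\le C_w$.

\subsection{Assumptions}

We work under Assumptions 2.3--2.6 of \cite{SDG}, which are the following.

\begin{assumption}\label{as:lambda}
The rate $\lambda$ is bounded, and for some constant $[\lambda]_1$,
\[
|\lambda(\phi(x,u))-\lambda(\phi(y,u))|\le[\lambda]_1|x-y|,\qquad x,y\in E,\quad 0\le u<t^*(x)\wedge t^*(y).
\]
\end{assumption}

\begin{assumption}\label{as:exit}
Both $C_{t^*}$ and $[t^*]$ are finite.
\end{assumption}

\begin{assumption}\label{as:Q}
There is a constant $[Q]$ such that, for $w\in\Lc$, $x,y\in E$ and $0\le u\le t^*(x)\wedge t^*(y)$,
\begin{align*}
|Qw(\phi(x,u))-Qw(\phi(y,u))|&\le[Q][w]_1|x-y|,\\
|Qw(x^*)-Qw(y^*)|&\le[Q][w]_*|x-y|.
\end{align*}
\end{assumption}

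\begin{assumption}\label{as:g}
The reward function $g$ belongs to $\Lc$.
\end{assumption}

\section{Optimal stopping problem}\label{sec:stop}

Fix $x_0\in E$ and $N\ge1$, and write $\PP=\PP_{x_0}$. For bounded measurable $w$, $x\in E$ and $0\le s\le t^*(x)$, set
\[
Jw(x,s)=\EE_x\bigl[w(Z_1)\one_{\{S_1<s\}}+g(\phi(x,s))\one_{\{S_1\ge s\}}\bigr],
\qquad Kw(x)=\EE_x[w(Z_1)].
\]
The value functions are defined by $v_N=g$ and, for $0\le n<N$,
\begin{equation}\label{eq:dp}
v_n(x)=\sup_{0\le s\le t^*(x)}Jv_{n+1}(x,s)\vee Kv_{n+1}(x),\qquad x\in E.
\end{equation}
On $\partial E$ we put $v_n=g\vee Qv_{n+1}$. Proposition~\ref{prop:lip} shows that $v_n\in\Lc$, so at exit points this is the extension by continuity along the flow. The quantities to be approximated are $V_n=v_n(Z_n)$.

By \cite[Theorem 1]{Gugerli}, $V_0$ is the supremum of $\EE[g(X(\tau))]$ over the stopping times $\tau\le T_N$ of $X$. This explains the interest of \eqref{eq:dp}, but plays no part in the proofs.

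\begin{definition}
For $x\in E$, $0\le u\le s\le t^*(x)$ and $c\in\RR$, let
\[
R_w(x,u,s,c)=\int_u^s\lambda(\phi(x,t))\,Qw(\phi(x,t))\,e^{\Lambda(x,u)-\Lambda(x,t)}\,dt
+c\,e^{\Lambda(x,u)-\Lambda(x,s)}.
\]
\end{definition}

From the law of $\Theta_1$ we read
\begin{equation}\label{eq:Rprob}
R_w(x,0,s,c)=\EE_x\bigl[w(Z_1)\one_{\{S_1<s\}}+c\,\one_{\{S_1\ge s\}}\bigr].
\end{equation}
On the event $\{S_1\ge t^*(x)\}$ the jump is made from $x^*$. Hence both operators are values of $R$:
\begin{equation}\label{eq:JK}
Jw(x,s)=R_w\bigl(x,0,s,g(\phi(x,s))\bigr),\qquad
Kw(x)=R_w\bigl(x,0,t^*(x),Qw(x^*)\bigr).
\end{equation}

\section{Approximation of the value function}\label{sec:approx}

Fix $p\ge1$ with $\Theta_0,\dots,\Theta_N\in L^p$. Let $\wh\Theta_n=(\wh Z_n,\wh S_n)$ be the nearest-neighbor projection of $\Theta_n$ on a finite set $\Gamma_n\subset E\times\RR_+$, and let $\Gamma_n^Z$ be the set of first coordinates of $\Gamma_n$. All we use about the projection is that it is a measurable function of $\Theta_n$.

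\begin{definition}
For $z\in\Gamma_n^Z$, choose a step $\Delta(z)\in(0,t^*(z))$ and a nonempty finite time grid $G(z)\subset[0,t^*(z)-\Delta(z)]$. Its \emph{mesh} is
\[
h(z)=\max_{0\le t\le t^*(z)}\ \min_{s\in G(z)}|t-s|.
\]
\end{definition}

The grids of \cite[Definition 4.1]{SDG} are
\begin{equation}\label{eq:grid}
G(z)=\bigl\{i\Delta(z):\ i=0,\dots,\lfloor t^*(z)/\Delta(z)\rfloor-1\bigr\}.
\end{equation}
For these, $h(z)=t^*(z)-\max G(z)$ lies in $[\Delta(z),2\Delta(z))$. It equals $\Delta(z)$ exactly when $t^*(z)/\Delta(z)$ is an integer. Adding the point $t^*(z)-\Delta(z)$ to \eqref{eq:grid} always makes the mesh equal to $\Delta(z)$.

\begin{definition}
Put $\wh v_N=g$ and $\wh V_n=\wh v_n(\wh Z_n)$, where for $n<N$ and $\PP(\wh Z_n=z)>0$,
\begin{align*}
\wh J_n(z,s)&=\EE\bigl[\wh V_{n+1}\one_{\{\wh S_{n+1}<s\}}+g(\phi(z,s))\one_{\{\wh S_{n+1}\ge s\}}\bigm|\wh Z_n=z\bigr],\\
\wh K_n(z)&=\EE\bigl[\wh V_{n+1}\bigm|\wh Z_n=z\bigr],\\
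\wh v_n(z)&=\max_{s\in G(z)}\wh J_n(z,s)\vee\wh K_n(z).
\end{align*}
\end{definition}

With the grids \eqref{eq:grid}, this is the scheme of \cite{SDG}.

\section{Error estimation for the value function}\label{sec:error}

For $0\le n<N$, set
\[
\varepsilon_n=[t^*]\,\|Z_n-\wh Z_n\|_p+\|S_{n+1}-\wh S_{n+1}\|_p .
\]
We keep the constants
\[
\alpha=[g]_2+2C_gC_\lambda,\qquad \gamma=4C_g(2C_\lambda)^{1/2},\qquad E_2=C_{t^*}C_\lambda[Q]
\]
of \cite{SDG}, and introduce
\begin{equation}\label{eq:M}
M_n=E_2[v_{n+1}]_1+2C_g\bigl(C_\lambda[t^*]+C_{t^*}[\lambda]_1\bigr),\qquad
b_n=[v_n]+M_n+[Q][v_{n+1}]_* .
\end{equation}
These are finite, and explicitly bounded, by Proposition~\ref{prop:lip}.

\begin{theorem}\label{thm:main}
Let $0\le n<N$ and assume that
\begin{equation}\label{eq:hyp}
\min_{z\in\Gamma_n^Z}\Delta(z)>(2C_\lambda)^{-1/2}\varepsilon_n^{1/2}.
\end{equation}
Then
\begin{equation}\label{eq:main}
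\|V_n-\wh V_n\|_p\le\|V_{n+1}-\wh V_{n+1}\|_p+\alpha\|h(\wh Z_n)\|_p+b_n\|Z_n-\wh Z_n\|_p+\gamma\,\varepsilon_n^{1/2}.
\end{equation}
\end{theorem}

Since $\|V_N-\wh V_N\|_p\le[g]\,\|Z_N-\wh Z_N\|_p$, summing over $n$ bounds $|V_0-\wh V_0|$. To compare with the published statement, recall its two other constants:
\begin{align*}
E_4&=2C_\lambda[t^*]+C_{t^*}[\lambda]_1(2+C_{t^*}C_\lambda),\\
\beta_n&=[v_n]+E_2[v_{n+1}]_1+C_gE_4+\bigl([g]_1+[g]_2[t^*]\bigr)\vee\bigl([Q][v_{n+1}]_*\bigr).
\end{align*}
Term by term, $b_n\le\beta_n$. Together with the values of $h$ found after \eqref{eq:grid}, this gives the following.

\begin{corollary}\label{cor:SDG}
Assume \eqref{eq:hyp} and use the grids \eqref{eq:grid}. Then
\begin{equation}\label{eq:SDG}
\begin{split}
\|V_n-\wh V_n\|_p\le{}&\|V_{n+1}-\wh V_{n+1}\|_p+\kappa\,\alpha\|\Delta(\wh Z_n)\|_p+\beta_n\|Z_n-\wh Z_n\|_p\\
&+2[v_{n+1}]\,\|Z_{n+1}-\wh Z_{n+1}\|_p+\gamma\,\varepsilon_n^{1/2}
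\end{split}
\end{equation}
holds with $\kappa=2$. It holds with $\kappa=1$ if every ratio $t^*(z)/\Delta(z)$ is an integer, or if the point $t^*(z)-\Delta(z)$ is added to each grid.
\end{corollary}

Theorem 5.1 of \cite{SDG} asserts \eqref{eq:SDG} with $\kappa=1$ for all grids \eqref{eq:grid}. Section~\ref{sec:example} shows that in this generality the inequality is false for every $\kappa<2$.

For the proof of Theorem~\ref{thm:main}, fix $0<\eta<\min_{\Gamma_n^Z}\Delta$ and a point $z$ with $\PP(\wh Z_n=z)>0$. Write $\PP^z$ and $\EE^z$ for probability and expectation given $\wh Z_n=z$, and abbreviate
\[
w=v_{n+1},\qquad S=S_{n+1},\qquad \wh S=\wh S_{n+1},\qquad D=[t^*]\,|Z_n-\wh Z_n|+|S-\wh S|.
\]
Then $\|D\|_p\le\varepsilon_n$. The event $\{\wh Z_n=z\}$ depends only on $\Theta_n$. Therefore,
\begin{equation}\label{eq:markov}
\text{under $\PP^z$ and given $Z_n$, the pair $(Z_{n+1},S)$ has the law of $\Theta_1$ under $\PP_{Z_n}$.}
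\end{equation}

\subsection{The indicator functions}

\begin{lemma}\label{lem:indic}
Let $s\in G(z)$, $\sigma=s\wedge t^*(Z_n)$, $B=\{S<\sigma\}$ and $\wh B=\{\wh S<s\}$. Then
\[
\EE^z|\one_B-\one_{\wh B}|\le2C_\lambda\eta+\EE^z[D]/\eta .
\]
\end{lemma}

\begin{proof}
Suppose that $\wh Z_n=z$, $D\le\eta$ and $\one_B\ne\one_{\wh B}$. Since $t^*(z)>s+\eta\ge s+D$,
\[
t^*(Z_n)\ge t^*(z)-[t^*]\,|Z_n-z|>s+|S-\wh S|.
\]
Thus $\sigma=s$, and $s$ lies between $S$ and $\wh S$. So $|S-s|\le|S-\wh S|$, which gives both $|S-s|\le\eta$ and $S<t^*(Z_n)$. We have shown that
\[
\EE^z|\one_B-\one_{\wh B}|\le\PP^z\bigl(|S-s|\le\eta,\ S<t^*(Z_n)\bigr)+\PP^z(D>\eta).
\]
By \eqref{eq:law} and \eqref{eq:markov}, the law of $S$ given $Z_n$ has density at most $C_\lambda$ on $[0,t^*(Z_n))$. This bounds the first term by $2C_\lambda\eta$. Markov's inequality bounds the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

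By Proposition~\ref{prop:lip}, $w\in\Lc$ and $C_w\le C_g$, so Lemma~\ref{lem:coupling} applies to $R_w$. We compare the exact and quantized values of each decision available at $z$.

\medskip\noindent\emph{Stopping at $s\in G(z)$.}
Put $c=g(\phi(z,s))$ and take $\sigma,B,\wh B$ as in Lemma~\ref{lem:indic}. By \eqref{eq:Rprob} and \eqref{eq:markov},
\[
\wh J_n(z,s)-\EE^z\bigl[R_w(Z_n,0,\sigma,c)\bigr]
=\EE^z\bigl[(\wh V_{n+1}-V_{n+1})\one_{\wh B}+(V_{n+1}-c)(\one_{\wh B}-\one_B)\bigr].
\]
Here $|V_{n+1}-c|\le2C_g$. Also $|\sigma-s|\le[t^*]\,|Z_n-z|$, because $s\le t^*(z)$. By Lemma~\ref{lem:coupling}, $R_w(Z_n,0,\sigma,c)$ is therefore within $M_n|Z_n-z|$ of $R_w(z,0,s,c)=Jw(z,s)$. With Lemma~\ref{lem:indic}, we get
\begin{equation}\label{eq:errJ}
|\wh J_n(z,s)-Jw(z,s)|\le\EE^z\bigl[|\wh V_{n+1}-V_{n+1}|+M_n|Z_n-z|+2C_g(2C_\lambda\eta+D/\eta)\bigr].
\end{equation}

\medskip\noindent\emph{Waiting for the jump.}
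By \eqref{eq:markov}, $\wh K_n(z)-\EE^z[Kw(Z_n)]=\EE^z[\wh V_{n+1}-V_{n+1}]$. Compare $Kw(Z_n)$ with $Kw(z)$ by \eqref{eq:JK} and Lemma~\ref{lem:coupling}. The final times differ by at most $[t^*]\,|Z_n-z|$, and the terminal rewards by at most $[Q][w]_*|Z_n-z|$. Hence
\begin{equation}\label{eq:errK}
|\wh K_n(z)-Kw(z)|\le\EE^z\bigl[|\wh V_{n+1}-V_{n+1}|+(M_n+[Q][w]_*)|Z_n-z|\bigr].
\end{equation}

\medskip\noindent\emph{Taking the maximum.}
By \eqref{eq:JK} and Lemma~\ref{lem:coupling}, $Jw(z,\cdot)$ is $\alpha$-Lipschitz. Restricting the supremum in \eqref{eq:dp} to $G(z)$ thus changes $v_n(z)$ by at most $\alpha h(z)$. Two maxima over the same set differ by at most the largest difference of their terms, so \eqref{eq:errJ} and \eqref{eq:errK} give, almost surely,
\begin{align*}
|v_n(\wh Z_n)-\wh V_n|\le{}&\alpha h(\wh Z_n)+4C_gC_\lambda\eta\\
&+\EE\bigl[|\wh V_{n+1}-V_{n+1}|+(M_n+[Q][w]_*)|Z_n-\wh Z_n|+2C_gD/\eta\bigm|\wh Z_n\bigr].
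\end{align*}
Add $|V_n-v_n(\wh Z_n)|\le[v_n]\,|Z_n-\wh Z_n|$ and take $L^p$ norms. Conditional expectation is a contraction, so
\[
\|V_n-\wh V_n\|_p\le\|V_{n+1}-\wh V_{n+1}\|_p+\alpha\|h(\wh Z_n)\|_p+b_n\|Z_n-\wh Z_n\|_p+2C_g\Bigl(2C_\lambda\eta+\frac{\varepsilon_n}{\eta}\Bigr).
\]
If $\varepsilon_n>0$, then \eqref{eq:hyp} allows $\eta=(2C_\lambda)^{-1/2}\varepsilon_n^{1/2}$, for which the last term equals $\gamma\varepsilon_n^{1/2}$. If $\varepsilon_n=0$, let $\eta\downarrow0$. This proves \eqref{eq:main}. \qed

\section{Example}\label{sec:example}

This section shows that $h$ cannot be replaced by $\Delta$. Take $E=(-1,1)$, $\phi(x,t)=x+t$, a constant rate $\lambda=\ell>0$, $Q(x,\cdot)$ uniform on $(-1,0)$, and $g(x)=x$. Then $t^*(x)=1-x$, the assumptions hold with $[\lambda]_1=[Q]=0$, and $\alpha=1+2\ell$. Let $x_0=0$ and $N=1$, and use the grid \eqref{eq:grid} with a step $\Delta=\Delta(0)\in(0,1)$.

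Choose $\Gamma_0=\{(0,0)\}$, and let $\Gamma_1$ be a finite $\delta$-dense subset of $(-1,0)\times[0,1]$. Then $\wh Z_0=Z_0$, and $|Z_1-\wh Z_1|$ and $|S_1-\wh S_1|$ are at most $\delta$. For $n=0$ and small $\delta$, condition \eqref{eq:hyp} holds. As $\delta\downarrow0$, the right-hand side of \eqref{eq:SDG} tends to $\kappa(1+2\ell)\Delta$.

On the other hand, $\wh V_1=\wh Z_1<0$ implies $\wh V_0\le\max G(0)=1-h(0)$, while
\[
V_0\ge Jg(0,1)=e^{-\ell}-\tfrac12(1-e^{-\ell})\ge1-\tfrac32\ell .
\]
Hence, for every $\delta$,
\begin{equation}\label{eq:lower}
V_0-\wh V_0\ge h(0)-\tfrac32\ell .
\end{equation}
For instance, $\Delta=0.26$ and $\ell=0.02$ give $G(0)=\{0,\,0.26,\,0.52\}$ and $h(0)=0.48$. The error is at least $0.45$, whereas the bound \eqref{eq:SDG} with $\kappa=1$ tends to $0.2704$.

More generally, $h(0)/\Delta\to2$ as $\Delta\downarrow1/k$, for any integer $k\ge2$. Taking $\ell$ small in \eqref{eq:lower} then rules out every $\kappa<2$. In the same way, the term $\alpha\|h(\wh Z_n)\|_p$ in \eqref{eq:main} cannot be multiplied by any constant less than $1$.

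\appendix
\section{Auxiliary results}

\subsection{Lipschitz property of $R$}

\begin{lemma}\label{lem:coupling}
Let $w\in\Lc$ with $C_w\le C_g$. For $x,x'\in E$, $0\le u\le s\le t^*(x)$, $0\le u'\le s'\le t^*(x')$ and $c,c'\in[-C_g,C_g]$,
\begin{align*}
|R_w(x,u,s,c)-R_w(x',u',s',c')|\le{}&|c-c'|+2C_gC_\lambda\bigl(|u-u'|+|s-s'|\bigr)\\
&+\bigl(E_2[w]_1+2C_gC_{t^*}[\lambda]_1\bigr)|x-x'|.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Pi$ be a Poisson point process of unit intensity on $\RR_+^2$. The probability that $\Pi$ meets a Borel set of area $a$ is $1-e^{-a}\le a$. Let $\tau$ be the least abscissa of a point of $\Pi$ in
\[
A=\{(t,y):\ u\le t<s,\ 0\le y<\lambda(\phi(x,t))\},
\]
with $\tau=\infty$ if there is none. Put $Y=Qw(\phi(x,\tau))$ if $\tau<\infty$, and $Y=c$ otherwise. For $t\in[u,s]$, the event $\{\tau>t\}$ has probability $e^{\Lambda(x,u)-\Lambda(x,t)}$, so $Y$ has mean $R_w(x,u,s,c)$. Define $A',\tau',Y'$ from the primed data and the same $\Pi$. There are three cases.
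\begin{itemize}
\item If $\tau=\tau'=\infty$, then $|Y-Y'|=|c-c'|$.
\item If $\tau=\tau'<\infty$, then $\tau<t^*(x)\wedge t^*(x')$, and $|Y-Y'|\le[Q][w]_1|x-x'|$ by Assumption~\ref{as:Q}. In this case $\Pi$ meets $A$, whose area is at most $C_{t^*}C_\lambda$.
\item If $\tau\ne\tau'$, then $|Y-Y'|\le2C_g$. In this case $\Pi$ meets the symmetric difference of $A$ and $A'$, whose area is at most
\[
C_\lambda\bigl(|u-u'|+|s-s'|\bigr)+C_{t^*}[\lambda]_1|x-x'|.
\]
The first term covers the abscissas in exactly one of $[u,s)$ and $[u',s')$. The second covers those in both, by Assumption~\ref{as:lambda}.
\end{itemize}
Adding the three contributions to the mean of $|Y-Y'|$ gives the inequality.
\end{proof}

\subsection{Lipschitz properties of the value functions}

\begin{proposition}\label{prop:lip}
For $0\le n\le N$, we have $v_n\in\Lc$ and $C_{v_n}\le C_g$. For $n<N$, with $M_n$ as in \eqref{eq:M},
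\begin{align*}
[v_n]\le[v_n]_1&\le M_n+\bigl([g]_1+[g]_2[t^*]\bigr)\vee\bigl([Q][v_{n+1}]_*\bigr),\\
[v_n]_2&\le[g]_2+4C_gC_\lambda,\\
[v_n]_*&\le[g]_*\vee\bigl([Q][v_{n+1}]_*\bigr).
\end{align*}
\end{proposition}

\begin{proof}
We argue by backward induction from $v_N=g$. Suppose that $w=v_{n+1}\in\Lc$ and $C_w\le C_g$. Then $Jw$ and $Kw$ are means of variables bounded by $C_g$, so $C_{v_n}\le C_g$. For $x\in E$ and $0\le u\le t^*(x)$, put $s_t=(u+t)\wedge t^*(x)$. Then
\begin{equation}\label{eq:flow}
v_n(\phi(x,u))=\sup_{t\ge0}R_w\bigl(x,u,s_t,g(\phi(x,s_t))\bigr)\vee R_w\bigl(x,u,t^*(x),Qw(x^*)\bigr),
\end{equation}
which is a form of \cite[equation (8)]{Gugerli}. Indeed, if $u=t^*(x)$, both sides equal $g(x^*)\vee Qw(x^*)$. If $u<t^*(x)$, the point $y=\phi(x,u)\in E$ satisfies $t^*(y)=t^*(x)-u$, $y^*=x^*$ and $R_w(y,0,s-u,c)=R_w(x,u,s,c)$, so \eqref{eq:flow} is \eqref{eq:dp} at $y$, written with \eqref{eq:JK}. We now apply Lemma~\ref{lem:coupling} to each term of \eqref{eq:flow}, with $t$ fixed.

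Replace $x$ by $x'$, where $u\le t^*(x)\wedge t^*(x')$. The final times $s_t$ and $t^*(x)$ move by at most $[t^*]\,|x-x'|$. The reward $g(\phi(x,s_t))$ moves by at most $([g]_1+[g]_2[t^*])|x-x'|$: compare the two trajectories at the earlier final time, then follow the longer one. The reward $Qw(x^*)$ moves by at most $[Q][w]_*|x-x'|$. This gives the bound on $[v_n]_1$.

Replace instead $u$ by $u'$. The initial and final times move by at most $|u-u'|$, and the rewards by at most $[g]_2|u-u'|$. This gives the bound on $[v_n]_2$.

The bound on $[v_n]_*$ follows from $v_n(x^*)=g(x^*)\vee Qw(x^*)$. Finally, $v_n$ is bounded and Lipschitz on $E$ and equals $g\vee Qw$ on $\partial E$, so it is bounded and measurable on $\overline E$. Thus $v_n\in\Lc$.
\end{proof}

\end{document}
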